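# Dimension-free Riesz transforms for Grušin operators: all orders, real exponents and rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $-\Delta_x-|x|^{2\beta}\Delta_y$ on $\mathbb R^n\times\mathbb R^m$, with any real $\beta>0$, we determine exactly when the Riesz transform of order $k$ is bounded on $L^p$. Whenever it is, the bound is independent of $n$ and $m$. At first order, $|x|^{2\beta}$ may be replaced by any locally bounded quasi-convex coefficient $c\ge0$, with a bound depending only on $p\in(1,\infty)$.

## 1. Results

Let $c:\mathbb R^n\to[0,\infty)$ be Borel and locally bounded, and put $\nabla_c=(\nabla_x,c^{1/2}\nabla_y)$. Let
$$H=H_c=-\Delta_x-c(x)\Delta_y$$
be the operator on $\mathbb R^{n+m}$ defined by the form $\|\nabla_cu\|_2^2$. Tensors carry the Euclidean norm, taken inside the $L^p$ norm. We write $\mathrm{Dom}_p$ for domains in $L^p$, and $1<p<\infty$ throughout.

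When $c=|x|^{2\beta}$ we consider the two systems of vector fields used by Robinson and Sikora:
$$Y=(\nabla_x,\ |x|^\beta\nabla_y),\qquad X=(\nabla_x,\ x^{\otimes N}\otimes\nabla_y)\quad\text{if }\beta=N\in\mathbb N .$$
For $Z\in\{X,Y\}$, the tensor $Z^ku$ consists of all $k$-fold weak derivatives of $u$ along these fields.

### Previous results

- Robinson and Sikora [RS] treat $\beta=N\in\mathbb N$. They prove that $X^kH^{-k/2}$ is bounded on every $L^p$ and of weak type $(1,1)$. For $n\ge2$ they bound $Y^kH^{-k/2}$ when $k\le N+1$, when $k=N+2$ and $p<n$, and when $k=N+3$ and $p<n/2$, and they indicate how to continue. They ask about non-integer powers, notably $c=|x|$, and about coefficients that are only comparable to $|x|^{2N}$.
- For real $\beta>0$, Metafune, Negro and Spina [MNS] bound $\nabla_x^2H^{-1}$ and $|x|^{2\beta}\nabla_y^2H^{-1}$, and also the mixed derivatives when $n=1$. First-order bounds follow by interpolation. He [He] finds the sharp first-order range for $-\mathrm{div}_x|x|^{2\alpha}\nabla_x-|x|^{2\beta}\Delta_y$ with $0<\alpha<1$. These results, like those of [RS], are for fixed dimensions.
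- Sanjay and Thangavelu [ST] prove dimension-free bounds when $\beta=m=k=1$.
- For $p\le2$, universal first-order bounds are known for Schrödinger operators [Dz], complete manifolds [CJLL] and stratified groups [MWZ]. For $p>2$ no such bound holds for all potentials [Dz] or all stratified groups [MWZ]. Dimension-free bounds for some special potentials are in [UZ].

### New results

Call $(Z,k,p)$ **admissible** if $Z=X$, or if $Z=Y$ and
$$\beta\in2\mathbb N\qquad\text{or}\qquad k<1+\beta+n/p .$$

**Theorem A.** *Let $c=|x|^{2\beta}$ with $\beta>0$, and let $n,m,k\ge1$.*

*(a) If $(Z,k,p)$ is admissible, then*
$$C^{-1}\|H^{k/2}u\|_p\le\|Z^ku\|_p\le C\|H^{k/2}u\|_p,\qquad u\in \mathrm{Dom}_p(H^{k/2}),$$
*where $C=C(\beta,k,p)$ does not depend on $n$ or $m$.*

*(b) If $(Y,k,p)$ is not admissible, some $u\in\mathrm{Dom}_p(H^k)$ has $\nabla_x^{k-1}(|x|^\beta\partial_{y_1}u)\notin L^p$.*

*(c) If $(Z,k,p)$ is admissible for some $p>1$, then $Z^kH^{-k/2}$ is of weak type $(1,1)$. Here the constant may depend on $n$ and $m$.*

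This extends the boundedness theorems of [RS] to all real exponents, gives the exact range at every order, and makes the $L^p$ bounds dimension-free. It also shows that even $N$ must be excluded from the unboundedness statement in the arXiv version of [RS].

Say that $c$ satisfies the **half-space condition** with constant $\kappa\ge1$ if for every $x$ there is a unit vector $\mathbf e$ such that
$$c(x')\ge c(x)/\kappa\qquad\text{whenever }(x'-x)\cdot\mathbf e>0 .$$
A quasi-convex function $c_0$, meaning one with convex sublevel sets, satisfies this with $\kappa=1$: separate $x$ from $\{c_0<c_0(x)\}$. Any $c$ with $c_0\le c\le\kappa c_0$ then satisfies it with constant $\kappa$. Quasi-convex examples include all convex functions, $|x|^{2\beta}$, $e^{-1/|x|}$, and the indicator of the complement of a convex set.

**Theorem B.** *Under the half-space condition there is $C=C(p,\kappa)$ such that*
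$$C^{-1}\|H_c^{1/2}u\|_p\le\|\nabla_cu\|_p\le C\|H_c^{1/2}u\|_p,\qquad u\in\mathrm{Dom}_2(H_c^{1/2}).$$
*The same holds for $-\Delta+c$ on $\mathbb R^n$, with gradient $(\nabla u,c^{1/2}u)$. It also holds, with $C=C(p)$, for the Dirichlet Laplacian and the usual gradient on any open convex set.*

No continuity, homogeneity or doubling is assumed. In particular, for $k=1$ the constant in Theorem A(a) is also independent of $\beta$.

**Theorem C.** *If $|x|^{2\beta}\le c\le\kappa|x|^{2\beta}$, then for $u\in\mathrm{Dom}_p(H_c)$,*
$$\|\nabla_x^2u\|_p+\||x|^\beta\nabla_x\nabla_yu\|_p+\||x|^{2\beta}\nabla_y^2u\|_p\le C(\beta,p,\kappa)\|H_cu\|_p .$$

Theorems B and C answer the question of [RS] on comparable coefficients at orders one and two.

## 2. Tools

Put $A=-\Delta_x$, $B=-\Delta_y$, $W=c(x)B$ and $P_t=e^{-tA}$. The Fourier transform in $y$ turns $H$ into the family $A+|\eta|^2c$. Let $\omega$ be Brownian motion in $\mathbb R^n$ with transition semigroup $P_t$. The Feynman–Kac formula gives
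$$e^{-tH}f(x,\cdot)=\mathbb E_x\Big[\exp\Big(-B\int_0^tc(\omega_s)\,ds\Big)f(\omega_t,\cdot)\Big].\tag{1}$$

A *Markov generator* is a self-adjoint $G\ge0$ such that $e^{-tG}$ is positive and contractive on every $L^r$. Examples are $A$, $B$, $B^{1/2}$, $W$, $H$ and $A+c$. Write
$$[F_t]_p=\Big\|\Big(\int_0^\infty|F_t|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p .$$

We use three classical facts. By the Khintchine–Kahane inequality, the first two extend to Hilbert-space-valued functions at the cost of a factor depending only on $p$.

**(F1)** [Co, CDMY]. There is $\theta_p=\theta_{p'}<\pi/2$ with the following property. Let $\varphi$ be holomorphic on $\{|\arg z|<\theta_p\}$ and $O(\min(|z|,|z|^{-1})^\epsilon)$ there, for some $\epsilon>0$. Then every Markov generator satisfies
$$[\varphi(tG)f]_p\le C(p,\varphi)\|f\|_p .$$
If $G$ is injective, the reverse inequality holds for $\varphi\not\equiv0$, and $\|G^{i\tau}\|_{p\to p}\le C_pe^{\pi|\tau|/2}$. The constants are uniform in $G$, because countable direct sums of Markov generators are Markov generators.

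By the three-lines theorem, the last bound gives the following for injective Markov generators $G_1,G_2$ and $0<s<K$. Each inequality is understood on the domain of its right side.
$$\|G_1^Ku\|_p\le C_0\|G_2^Ku\|_p\quad\Longrightarrow\quad\|G_1^su\|_p\le C(p,K,C_0)\|G_2^su\|_p.\tag{2}$$

**(F2)** [St]. On $\mathbb R^d$, $\|\nabla^jv\|_p\approx\|(-\Delta)^{j/2}v\|_p$, with constants depending only on $p$ and $j$. The case $j>1$ follows by iteration.

**(F3)** [FS]. The one-dimensional Hardy–Littlewood maximal operator is bounded on $L^p(\ell^r)$ and on $L^p(L^r(dt/t))$ for $1<r<\infty$.

By Fubini's theorem, (F3) holds with the same constants for
$$M_\xi f(x)=\sup_{h>0}\frac1{2h}\int_{-h}^h|f(x+\tau\xi)|\,d\tau,\qquad\xi\in\mathbb R^n .$$
Let $\xi$ be a standard Gaussian vector and put $\mathcal M_qf=(\mathbb E\,M_\xi|f|^q)^{1/q}$. By Minkowski's inequality, $\mathcal M_q$ is bounded on $L^p(\ell^r)$, independently of $n$, when $1<q<\min(p,r)$.

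Let $w(\sigma)=\sigma^{-1/2}(1+\sigma)^{-3/4}$. Since $P_tF(x)=\mathbb EF(x+\sqrt{2t}\,\xi)$, Jensen's inequality and the substitution $\sigma=\tau^2$ give
$$\int_0^\infty w(\sigma)\,(P_{\sigma t}|f|^q)^{1/q}\,d\sigma\le C\mathcal M_qf\qquad\text{for all }t>0.\tag{3}$$

A set of operators is *$\ell^2$-bounded* on $L^p$, with bound $C_0$, if
$$\|(T_jf_j)_j\|_{L^p(\ell^2)}\le C_0\|(f_j)_j\|_{L^p(\ell^2)}$$
for all finite sequences $(T_j)$ from the set. The same inequality then holds with $L^2(dt/t)$ in place of $\ell^2$.

Fix $\theta_p<\theta'<\theta<\pi/2$, depending only on $p$. Put $\Sigma=\{\lambda\ne0:|\arg\lambda|<\theta\}$ and $\delta=\cos\theta$. The next lemma is a case of the Kalton–Weis theorem [KaW]. We give the proof to track the constant.

**Lemma 1.** *Let $T_j:\Sigma\to\mathcal L(L^2(\mathbb R^n))$ be bounded and holomorphic. Suppose $\{T_j(\lambda)\}_{j,\lambda}$ is $\ell^2$-bounded on $L^p(\mathbb R^n)$ with bound $C_0$. Let $T_j(B)$ be the Fourier multiplier in $y$ with symbol $T_j(|\eta|^2)$. Then $\{T_j(B)\}_j$ is $\ell^2$-bounded on $L^p(\mathbb R^{n+m})$ with bound $C_pC_0$.*

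*Proof.* For $b>0$, apply Cauchy's formula to $(b/\lambda)^{1/2}T_j(\lambda)$ on the rays $\lambda=e^{\pm i\theta'}/t$. This gives
$$T_j(b)=\sum_\pm\int_0^\infty T_j(e^{\pm i\theta'}/t)\,\varphi_\pm(tb)\,\psi(tb)\,\frac{dt}t,$$
where
$$\psi(z)=\frac{z^{1/4}}{(1+z)^{1/2}},\qquad\varphi_\pm(z)=a_\pm\frac{z^{1/4}(1+z)^{1/2}}{e^{\pm i\theta'}-z},\qquad|a_\pm|=\frac1{2\pi}.$$
Hence
$$\Big|\sum_j\langle T_j(B)f_j,g_j\rangle\Big|\le\sum_\pm\big[(T_j(e^{\pm i\theta'}/t)\varphi_\pm(tB)f_j)_j\big]_p\,\big[(\psi(tB)g_j)_j\big]_{p'} .$$
Apply the hypothesis for each fixed $y$, and then (F1). ∎

## 3. Proof of Theorem B

For $\lambda\in\Sigma$ put $V=\lambda c$ and $L=A+V$. Then $\operatorname{Re}V\ge\delta|V|$, and
$$e^{-tL}f(x)=\mathbb E_x[e^{-I_t}f(\omega_t)],\qquad I_t=\int_0^tV(\omega_s)\,ds .$$
Kucharski and Wróbel [KuW] used this formula to study $V^aL^{-a}$. Constants in this section depend only on $p$, $\kappa$ and the auxiliary exponents.

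**Lemma 2.** *For $q>1$, $t>0$ and $h\ge0$, the following hold pointwise:*
$$P_h|e^{-tL}f|\le C\,\frac{|V|^{-1/2}+\sqrt h}{\sqrt t}\,(P_{t+h}|f|^q)^{1/q},\tag{4}$$
$$|(P_h-e^{-hL})e^{-tL}f|\le C\sqrt{\frac h{t+h}}\,(P_{t+h}|f|^q)^{1/q}.\tag{5}$$

*Proof.* Let $b$ be a standard real Brownian motion, and let $O_T$ be the time in $[0,T]$ during which $b>0$. We claim that for $\mu>0$,
$$\mathbb E[e^{-\mu O_T}\mid b_T]\le C(\mu T)^{-1/2}\big(1+|b_T|/\sqrt T\big).\tag{6}$$
By scaling take $T=1$, and let $\ell$ be the last zero of $b$ before time $1$. We use two classical facts [RY, Ch. XII].

- Given $(\ell,b_1)$, the path on $[0,\ell]$ is a Brownian bridge, and its time above zero is uniform on $[0,\ell]$.
- Given $b_1=a\neq0$, the variable $\ell$ has density $|a|(2\pi s(1-s)^3)^{-1/2}e^{-a^2s/(2(1-s))}$.

This density is at most $C|a|s^{-1/2}$ for $s\le\frac12$. Treating $\ell>\frac12$ separately, we bound the left side of (6) by
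$$\min(1,2/\mu)+C|a|\int_0^\infty\min\Big(1,\frac1{\mu s}\Big)\frac{ds}{\sqrt s}\le C\mu^{-1/2}(1+|a|).$$

*Proof of (4).* Fix $x$ with $V(x)\ne0$ and take $\mathbf e$ from the half-space condition. Set
$$b_s=(\omega_s-x)\cdot\mathbf e/\sqrt2,\qquad T=t+h,\qquad\mu=\min(\delta|V(x)|/\kappa,\ 1/h).$$
Then $\operatorname{Re}(I_T-I_h)\ge\mu O_T-1$. The component of $\omega$ orthogonal to $\mathbf e$ is independent of $b$, so (6) gives
$$P_h|e^{-tL}f|(x)\le e\,\mathbb E_x[e^{-\mu O_T}|f(\omega_T)|]\le C(\mu T)^{-1/2}\,\mathbb E_x\big[(1+|b_T|/\sqrt T)\,|f(\omega_T)|\big].$$
Hölder's inequality yields (4).

*Proof of (5).* For $h\ge t$ this follows from $|e^{-tL}f|\le P_t|f|$. Let $h<t$ and $u=e^{-tL}f$. By the Markov property,
$$(P_h-e^{-hL})u(x)=\mathbb E_x[(1-e^{-I_h})u(\omega_h)]=\mathbb E_x\int_0^hV(\omega_s)e^{-I_s}\,P_{h-s}u(\omega_s)\,ds .$$
Put $\zeta_s=P_{t+h-s}|f|^q(\omega_s)$. We may assume $\zeta_0<\infty$, so that $\zeta$ is a nonnegative martingale. By (4), the last expression has modulus at most
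$$Ct^{-1/2}\,\mathbb E_x\Big[\sup_{s\le h}\zeta_s^{1/q}\int_0^h\big(|V|^{1/2}+\sqrt h\,|V|\big)(\omega_s)\,e^{-\operatorname{Re}I_s}\,ds\Big].$$
On every path, $\int_0^h|V(\omega_s)|e^{-\operatorname{Re}I_s}ds\le1/\delta$. By Cauchy–Schwarz, the inner integral is therefore at most $C\sqrt h$. Finally, Doob's weak inequality gives $\mathbb E_x\sup_s\zeta_s^{1/q}\le q'\zeta_0^{1/q}$. ∎

Put $R_t=(1+tL)^{-1}=\int_0^\infty e^{-\sigma}e^{-\sigma tL}\,d\sigma$. Lemma 2 controls $(tA)^zR_t$ for $\operatorname{Re}z<\frac12$. To pass beyond $\frac12$ we interpolate with Kato's $L^1$ inequality, which is also used in [Dz].

**Lemma 3.** *There is $\alpha=\alpha(p)\in(\frac12,\frac34)$ such that the operators*
$$R_t,\qquad(tA)^\alpha R_t,\qquad(tV)^\alpha R_t\qquad(t>0,\ \lambda\in\Sigma)$$
*are $\ell^2$-bounded on $L^p$ and on $L^2$, with bound $C(p,\kappa)$.*

*Proof.* We use the formula
$$(tA)^z=\frac1{\Gamma(-z)}\int_0^\infty(P_{\epsilon t}-1)\,\epsilon^{-1-z}\,d\epsilon,\qquad0<\operatorname{Re}z<1.\tag{7}$$

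*Pointwise bounds.* From (3), and (4) with $h=0$,
$$(1+(t|V|)^{1/2})\,|R_tf|\le C\mathcal M_qf .$$
Let $\epsilon\le1$. By (5) and (3), $|(P_{\epsilon t}-e^{-\epsilon tL})R_tf|\le C\sqrt\epsilon\,\mathcal M_qf$. Also
$$(1-e^{-\epsilon tL})R_t=\int_0^\infty e^{-\sigma}(1-e^\epsilon1_{\sigma>\epsilon})\,e^{-\sigma tL}\,d\sigma,$$
and the scalar factor here has modulus at most $C\sqrt\epsilon\,w(\sigma)$. Hence
$$|(1-P_{\epsilon t})R_tf|\le C\sqrt\epsilon\,\mathcal M_qf\qquad(\epsilon\le1).$$
For the range $\epsilon>1$ we have
$$\int_1^\infty|P_{\epsilon t}R_tf|\,\epsilon^{-5/4}d\epsilon\le C\int_1^\infty P_{\sigma t}|f|\,\sigma^{-5/4}d\sigma\le C\mathcal M_qf .$$
Using (7), we conclude that for fixed $\operatorname{Re}z=a\in(\frac14,\frac12)$,
$$|(tA)^zR_tf|+|(tV)^zR_tf|\le Ce^{C|\operatorname{Im}z|}\mathcal M_qf.\tag{8}$$

*Bounds on $L^1$.* Put $U=\delta|V|$. Then $|R_tf|\le(1+t(A+U))^{-1}|f|$. This resolvent has a symmetric kernel, and
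$$(1+t(A+U))^{-1}(tU)(x)=\mathbb E_x\int_0^\infty e^{-s/t}\,U(\omega_s)\,e^{-\int_0^sU(\omega_r)dr}\,ds\le1 .$$
Thus $\|tVR_tf\|_1\le\delta^{-1}\|f\|_1$. Since $tAR_t=1-R_t-tVR_t$, we also get $\|(1-P_{\epsilon t})R_tf\|_1\le C\min(1,\epsilon)\|f\|_1$. By (7), for $\frac14\le\operatorname{Re}z\le\frac34$,
$$\|(tA)^zR_tf\|_1+\|(tV)^zR_tf\|_1\le Ce^{C|\operatorname{Im}z|}\|f\|_1.\tag{9}$$

*Interpolation.* Set $\vartheta=1/(2p)$ and $a=\frac12-\frac\vartheta4$. For $\tilde p\in\{p,2\}$, define $p_0,r_0\in(1,\infty)$ by
$$\frac1{\tilde p}=\vartheta+\frac{1-\vartheta}{p_0},\qquad\frac12=\vartheta+\frac{1-\vartheta}{r_0},$$
and choose $1<q<\min(p_0,r_0)$.

Consider a finite diagonal matrix of operators $(tA)^zR_t$ or $(tV)^zR_t$, each with its own $(t,\lambda)$. By (8) it is bounded on $L^{p_0}(\ell^{r_0})$ when $\operatorname{Re}z=a$. By (9) it is bounded on $L^1(\ell^1)$ when $\operatorname{Re}z=\frac34$, and it is analytic in $z$ with admissible growth. Stein's interpolation theorem bounds it on $L^{\tilde p}(\ell^2)$ at
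$$z=\alpha:=(1-\vartheta)a+\tfrac34\vartheta=\tfrac12+\tfrac14\vartheta^2 .$$
The assertion for $R_t$ follows from $|R_tf|\le C\mathcal M_qf$ with $q<\min(p,2)$. ∎

**Proof of Theorem B.** The operators in Lemma 3 are holomorphic in $\lambda$: they are uniformly bounded on $L^2$, and their pairings with test functions are holomorphic. Let $G=A$ or $G=W$. By Lemma 1, the operators
$$T_t=(1+(tG)^\alpha)(1+tH)^{-1},\qquad t>0,$$
are $\ell^2$-bounded on $L^p(\mathbb R^{n+m})$.

We now compare square roots, in the spirit of [KKW]. Put
$$\varphi(z)=\frac{z^{1/2}}{1+z},\qquad\psi(z)=\frac{z^{1/2}}{1+z^\alpha}.$$
Since $\alpha>\frac12$, (F1) applies to both. The operator $H$ is injective, so
$$u=\int_0^\infty tH(1+tH)^{-2}u\,\frac{dt}t,$$
with convergence in $\mathrm{Dom}_2(H^{1/2})\subset\mathrm{Dom}_2(G^{1/2})$. For $g\in L^2\cap L^{p'}$ it follows that
$$|\langle G^{1/2}u,g\rangle|=\Big|\int_0^\infty\langle T_t\varphi(tH)H^{1/2}u,\ \psi(tG)g\rangle\frac{dt}t\Big|\le C\|H^{1/2}u\|_p\|g\|_{p'} .$$
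Applying (F2) in $x$ and in $y$ gives $\|\nabla_cu\|_p\le C\|H^{1/2}u\|_p$.

For the reverse inequality put $v=H^{1/2}(\epsilon+H)^{-1}g$. Then $\|H^{1/2}v\|_{p'}\le2\|g\|_{p'}$, and $H^{1/2}v\to g$ in $L^2$ as $\epsilon\to0$. The inequality just proved, with exponent $p'$, gives
$$|\langle H^{1/2}u,H^{1/2}v\rangle|=|\langle\nabla_cu,\nabla_cv\rangle|\le C\|\nabla_cu\|_p\|g\|_{p'} .$$
Let $\epsilon\to0$.

For $A+c$, use the same argument with $\lambda=1$ and $G\in\{A,c\}$. Lemma 1 is not needed.

Finally, let $\Omega$ be open and convex, with Dirichlet Laplacian $L_\Omega$, and put $L_j=A+j1_{\mathbb R^n\setminus\Omega}$. The forms of $L_j$ increase to that of $L_\Omega$, because for convex $\Omega$ an $H^1$ function vanishing a.e. outside $\Omega$ lies in $H^1_0(\Omega)$. Let $f=L_\Omega^{1/2}u$. By monotone convergence of forms,
$$u_j=(\epsilon+L_j^{1/2})^{-1}f\longrightarrow(\epsilon+L_\Omega^{1/2})^{-1}f\quad\text{in }L^2 .$$
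The Schrödinger case gives $\|\nabla u_j\|_p\le C_p\|f\|_p$. Letting $j\to\infty$ and then $\epsilon\to0$, we obtain $\|\nabla u\|_p\le C_p\|f\|_p$. The reverse inequality follows by duality as above. ∎

## 4. The highest derivatives in $y$

From now on put $D=B^{1/2}$ and $S=|x|^\beta D$. In Sections 4–6, constants depend only on $\beta$, $p$ and the orders involved, and on $\kappa$ in Theorem C.

**Lemma 4.** *If $c\ge|x|^{2\beta}$ and $K\in\mathbb N$, then $\|S^{2K}u\|_p\le C\|H^Ku\|_p$ for $u\in\mathrm{Dom}_2(H^K)$.*

*Proof.* Fix $x\ne0$ and $t>0$. For $0\le s\le1$ write
$$\gamma_s=\omega_{ts}\cdot x/|x|=|x|+\sqrt{2t}\,b_s,$$
where $b$ is a standard real Brownian motion. Let $b^*=\max_{[0,1]}|b|$ and $\gamma^*=\max_{[0,1]}|\gamma|$. Let $\Lambda$ be the $\frac14$-Hölder seminorm of $b$ on $[0,1]$.

We have $\gamma^*\ge|x|$ and $\gamma^*\ge\sqrt{2t}\,b^*/2$. Hence $|\gamma|\ge\gamma^*/2\ge|x|/2$ on an interval of length $\ell=(b^*/4\Lambda)^4\le\frac12$. Consequently
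$$\int_0^tc(\omega_s)\,ds\ge4^{-\beta}\,t\,|x|^{2\beta}\,\ell .$$
The law of $\ell$ does not depend on any parameter. All moments of $1/\ell$ are finite, since this is true of $\Lambda$ and $1/b^*$.

Put $L=A+\lambda c$ with $\lambda\in\Sigma$, and $\rho=|\lambda||x|^{2\beta}$. Fix $1<q<\min(p,2)$. The Feynman–Kac formula and Hölder's inequality give
$$|e^{-tL}f(x)|\le C(1+t\rho)^{-K-1}(P_t|f|^q(x))^{1/q}.$$
Define
$$T(\lambda)f=\frac{(\lambda|x|^{2\beta})^K}{(K-1)!}\int_0^\infty t^{K-1}e^{-tL}f\,dt .$$
Substituting $\sigma=t\rho$ and using (3), we get $|T(\lambda)f|\le C\mathcal M_qf$. So Lemma 1 applies, and $T(B)$ is bounded on $L^p$. The spectral theorem on each Fourier fibre gives $T(B)H^Ku=S^{2K}u$. ∎

## 5. Intermediate derivatives

Let $\mathcal E^k$ be the space of $u\in L^p$ such that:

- the Fourier support of $u$ in $y$ is a compact subset of $\mathbb R^m\setminus\{0\}$;
- $(1+|x|)^J\nabla_x^iu\in L^p$ for all $J$ and all $i\le k$.

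This space is stable under $\nabla_y$ and powers of $D$, and $\mathcal E^0\cap L^2$ is dense in $L^p$.

Every $u\in\mathcal E^k$ is a limit, in all the defining norms, of Schwartz functions with Fourier support in a fixed compact subset of $\mathbb R^m\setminus\{0\}$. To see this, mollify and cut off in $x$, and multiply by $\chi(\epsilon y)$, where $\hat\chi\in C_c^\infty$ and $\chi(0)=1$. It therefore suffices to prove the estimates of this section for such Schwartz functions.

As in [RS], negative powers of $|x|$ are handled by Hardy's inequality:
$$(a+n/p)\,\||x|^av\|_p\le\||x|^{a+1}\nabla_xv\|_p\qquad(a>-n/p).$$
It follows, also for tensor-valued $v$, by integrating $\mathrm{div}_x(x|x|^{ap}|v|^p)$. For fixed $a$ and $p$, the ratio $n/(a+n/p)$ is bounded over the integers $n\ge1$ with $a+n/p>0$. Iteration therefore gives
$$n^l\,\||x|^{a-l}v\|_p\le C(a,l,p)\,\||x|^a\nabla_x^lv\|_p\qquad(a-l>-n/p).\tag{10}$$

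Put
$$Q_k(u)=\|\nabla_x^ku\|_p+\|S^ku\|_p .$$

**Lemma 5.** *Let $u\in\mathcal E^k$ and $i+j+l=k$, with $j\ge1$ and $j\beta-l>-n/p$. For all $\epsilon>0$,*
$$n^l\,\||x|^{j\beta-l}\nabla_x^iD^ju\|_p\le C\big(\epsilon^j\|\nabla_x^ku\|_p+\epsilon^{j-k}\|S^ku\|_p\big).\tag{11}$$
*Moreover, $\|S^{k-2}Au\|_p\le CQ_k(u)$ if $k\ge2$.*

*Proof.* By (10) we may take $l=0$. The scaled Sobolev inequality on an interval says that
$$h^{-j}|\phi^{(k-j)}(0)|\le\frac Ch\int_I\big(|\phi^{(k)}|+h^{-k}|\phi|\big),\qquad I=[0,h]\ \text{or}\ [-h,0].$$
Fix $\xi\in\mathbb R^n$, and put $\partial_\xi=\xi\cdot\nabla_x$ and $u_t=(tD)^{k+1}e^{-tD}u$. Apply the inequality to $\phi(\tau)=u_t(x+\tau\xi,y)$ with $h=\epsilon t|x|^{-\beta}$. Choose $I$ so that $\tau\,x\cdot\xi\ge0$ on $I$. Then $|x+\tau\xi|\ge|x|$ on $I$, and hence
$$t^{-j}|x|^{j\beta}|\partial_\xi^{k-j}u_t|\le C\epsilon^jM_\xi(\partial_\xi^ku_t)+C\epsilon^{j-k}M_\xi(t^{-k}|x|^{k\beta}u_t).$$
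For $0\le r\le k$ we have $t^{-r}u_t=(tD)^{k+1-r}e^{-tD}D^ru$. Take $[\,\cdot\,]_p$ norms, and use (F3) and then (F1) for $D$ at each fixed $x$. This gives, uniformly in $\xi$,
$$\||x|^{j\beta}\partial_\xi^{k-j}D^ju\|_p\le C\big(\epsilon^j\|\partial_\xi^ku\|_p+\epsilon^{j-k}\|S^ku\|_p\big).\tag{12}$$

We now average over a standard Gaussian $\xi$, as in Pisier's approach to (F2). The Hermite expansion of the polynomial $\xi\mapsto\partial_\xi^rv$ is
$$\partial_\xi^rv=\sum_{2a\le r}\frac{r!}{2^aa!\,(r-2a)!}\,\big\langle\nabla_x^{r-2a}\Delta_x^av,\ {:}\xi^{\otimes(r-2a)}{:}\big\rangle,$$
where the colons denote Wick powers. The terms are orthogonal, and $\mathbb E|\langle T,{:}\xi^{\otimes d}{:}\rangle|^2=d!\,|T|^2$ for symmetric tensors $T$. On Gaussian polynomials of bounded degree, all finite moments are equivalent, independently of the dimension [Ja, Chs. 3 and 5]. Thus, pointwise,
$$(\mathbb E|\partial_\xi^rv|^p)^{1/p}\approx\sum_{2a\le r}|\nabla_x^{r-2a}A^av|.\tag{13}$$
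By (13) and (F2), $\mathbb E\|\partial_\xi^ku\|_p^p\le C\|\nabla_x^ku\|_p^p$.

Raise (12) to the power $p$, take expectations, and apply (13) on the left. The term $a=0$ gives (11). When $k>2$ and $j=k-2$, the term $a=1$ gives the last assertion. For $k=2$ that assertion is (F2). ∎

**Lemma 6.** *If $(Z,k,p)$ is admissible, then $\|Z^ku\|_p\approx Q_k(u)$ for $u\in\mathcal E^k$.*

*Proof.* Write $Z=(\nabla_x,\Phi\otimes\nabla_y)$, where $\Phi=|x|^\beta$ or $\Phi=x^{\otimes N}$. In both cases $|\Phi|=|x|^\beta$. The tensor $Z^ku$ consists of $2^k$ blocks. Two of them are $\nabla_x^ku$ and $\Phi^{\otimes k}\otimes\nabla_y^ku$, so (F2) gives $Q_k(u)\le C\|Z^ku\|_p$.

Each of the $n^l$ partial derivatives of $\Phi$ of order $l$ has norm at most $C|x|^{\beta-l}$. Hence $|\nabla^l\Phi|\le Cn^{l/2}|x|^{\beta-l}$, and the Leibniz rule gives
$$|Z^ku|\le|\nabla_x^ku|+C\sum_{i+j+l=k,\ j\ge1}n^{l/2}\,|x|^{j\beta-l}\,|\nabla_x^i\nabla_y^ju| .$$
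If $\Phi$ is a polynomial, only terms with $l\le j\beta$ occur. Otherwise admissibility gives $j\beta-l\ge\beta-k+1>-n/p$. In either case every coefficient that occurs is homogeneous of degree greater than $-n$, so the Leibniz rule is valid in distributions across $x=0$. Apply (F2) in $y$ and then (11) with $\epsilon=1$. ∎

## 6. Proofs of Theorems A(a) and C

Let $c=|x|^{2\beta}$, so that $W=S^2$. Let $(Z,k,p)$ be admissible and put $K=\lceil k/2\rceil$. Then either $c$ is a polynomial or $2K-2<2\beta+n/p$.

Let $r\le2K-2$. The Leibniz argument of Lemma 6 and inequality (10) show that $W\mathcal E^r\subset\mathcal E^r$. The same argument, with (11) for $j=2$, gives
$$\|\nabla_x^rWu\|_p\le C\big(\epsilon^2\|\nabla_x^{r+2}u\|_p+\epsilon^{-r}\|S^{r+2}u\|_p\big),\qquad u\in\mathcal E^{r+2}.\tag{14}$$

**Step 1: a regular core.** Let $u=(1+H)^{-1}v$. By (1),
$$\|u(x,\cdot)\|_{L^p_y}\le\big((1+A)^{-1}\|v\|_{L^p_y}\big)(x).$$
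The kernel of $(1+A)^{-1}$ has finite moments of all orders, and Fourier support in $y$ is preserved. Thus $(1+H)^{-1}\mathcal E^0\subset\mathcal E^0$.

Also, $(1+A)^{-1}$ maps $\mathcal E^r$ into $\mathcal E^{r+2}$, by (F2) and commutation with the coordinates $x_i$. Repeated use of
$$u=(1+A)^{-1}(v-Wu)$$
now shows that $(1+H)^{-1}\mathcal E^{2J-2}\subset\mathcal E^{2J}$ for $1\le J\le K$.

Define $\mathcal C_J=(1+H)^{-J}(\mathcal E^0\cap L^2)$. This is a core in $L^p$ for $H^s$ when $0\le s\le J$. Both $\mathcal C_J$ and $H\mathcal C_J$ lie in $\mathcal C_{J-1}$, and $\mathcal C_J\subset\mathcal E^{2J}$ for $J\le K$.

**Step 2: the upper bound.** We prove by induction on $J\le K$ that
$$Q_{2J}(u)\le C\|H^Ju\|_p,\qquad u\in\mathcal C_J .$$
The case $J=0$ is trivial. For $J\ge1$, Lemma 4 bounds $\|S^{2J}u\|_p$. By (F2), the identity $A=H-W$, the induction hypothesis and (14),
$$\begin{aligned}\|\nabla_x^{2J}u\|_p&\le C\|\nabla_x^{2J-2}Hu\|_p+C\|\nabla_x^{2J-2}Wu\|_p\\&\le C(1+\epsilon^{2-2J})\|H^Ju\|_p+C\epsilon^2\|\nabla_x^{2J}u\|_p .\end{aligned}$$
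The last norm is finite by Step 1, so it can be absorbed for small $\epsilon$. This completes the induction.

By closure, $\|A^Ku\|_p+\|W^Ku\|_p\le C\|H^Ku\|_p$ on $\mathrm{Dom}_p(H^K)$. Now (2) and (F2) give $Q_k(u)\le C\|H^{k/2}u\|_p$. Lemma 6 then gives the upper bound of Theorem A(a) on $\mathcal C_K$.

**Step 3: the lower bound.** We prove $\|H^{k/2}u\|_p\le CQ_k(u)$ on $\mathcal C_K$ by induction from $k-2$ to $k$. The case $k=0$ is trivial, and $k=1$ follows from Theorem B and (F2). For $k\ge2$,
$$\begin{aligned}\|H^{k/2}u\|_p&\le CQ_{k-2}(Hu)\\&\le C\big(\|\nabla_x^{k-2}Au\|_p+\|\nabla_x^{k-2}Wu\|_p+\|S^{k-2}Au\|_p+\|S^ku\|_p\big).\end{aligned}$$
The right side is at most $CQ_k(u)$, by (F2), (14) and Lemma 5. Lemma 6 gives the lower bound on $\mathcal C_K$.

All orders below $k$ are also admissible, and the vector fields are closed operators on $L^p$. Both bounds therefore extend from the core to $\mathrm{Dom}_p(H^{k/2})$. This proves Theorem A(a). ∎

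**Proof of Theorem C.** Step 1 with $K=1$ uses only $cB\,\mathcal E^0\subset\mathcal E^0$, which holds here. So $\mathcal C_1\subset\mathcal E^2$. For $u\in\mathcal C_1$, Lemma 4 gives $\|S^2u\|_p\le C\|Hu\|_p$, and
$$\|Au\|_p\le\|Hu\|_p+\kappa\|S^2u\|_p .$$
Apply (F2), and (11) with $k=2$ and $l=0$. Then pass to the closure. ∎

## 7. Proof of Theorem A(b)

Suppose $\beta\notin2\mathbb N$ and $k\ge1+\beta+n/p$. Let $r$ be the least integer with $r\ge\beta+n/p$. Then $r\le k-1$, and $(Y,r,p)$ is admissible.

Let $f_1(x)=e^{-|x|^2}$, and choose $f_2\ne0$ with $0\le\hat f_2\in C_c^\infty(\{\eta_1>0\})$. Put $u=(1+H)^{-k}(f_1\otimes f_2)$. By Step 1 of Section 6, $u\in\mathcal E^r$. Hence the function
$$v(x)=\int\partial_{y_1}u(x,y)\,\overline{f_2(y)}\,dy=\mathrm{const}\int\eta_1\hat f_2(\eta)^2\,\big[(1+A+|\eta|^2c)^{-k}f_1\big](x)\,d\eta$$
belongs to $W^{r,p}(\mathbb R^n)$, and $|x|^\beta v\in L^p$. By the Feynman–Kac formula, $|v|$ is bounded below on the unit ball.

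Suppose that $\nabla_x^{k-1}(|x|^\beta\partial_{y_1}u)\in L^p$. Then $|x|^\beta v\in W^{k-1,p}\subset W^{r,p}$. Since $rp>n$, the space $W^{r,p}$ of the unit ball is an algebra, and it contains $1/v$. It therefore contains $|x|^\beta$.

The derivatives of $|x|^\beta$ of order $r$ are homogeneous distributions of degree $\beta-r\le-n/p$. Such a distribution is in $L^p$ near the origin only if it vanishes. So $|x|^\beta$ is a polynomial, contradicting $\beta\notin2\mathbb N$. ∎

## 8. Proof of Theorem A(c)

Constants may now depend on $n$ and $m$. By [RS08], the control metric $d$ of $H$ has three properties:

- Lebesgue measure is doubling;
- $\cos(t\sqrt H)$ propagates with speed at most one;
- the heat kernel is at most $C|B_d(z,\sqrt t)|^{-1}e^{-d(z,z')^2/(Ct)}$.

We use the Duong–McIntosh criterion [DM], in the form stated in [Ou, §2]. In this setting, an operator $T$ that is bounded on some $L^p$ with $p>1$ is of weak type $(1,1)$ provided that
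$$\|T(1-e^{-r^2H})f\|_{L^1((2\mathcal B)^c)}\le C\|f\|_1\tag{15}$$
for every ball $\mathcal B$ of radius $r$ and every bounded $f$ supported in $\mathcal B$. Choose an admissible $p\in(1,2]$ and let $T=Z^kH^{-k/2}$. We verify (15) by the standard finite propagation method.

We claim that for bounded $f$ with bounded support $E$,
$$\|Z^ke^{-tH}f\|_{L^1(\{d(\cdot,E)\ge r\})}\le Ct^{-k/2}\min(1,t/r^2)\|f\|_1.\tag{16}$$
By splitting $f$, we may assume that $E$ lies in a ball $\mathcal B_0$ of radius $\sqrt t$. A smooth dyadic decomposition of the Fourier transform gives $e^{-\tau^2}=\sum_{j\ge0}F_j(\tau)$, where $F_j$ is even,
$$\operatorname{supp}\hat F_j\subset[-2^j,2^j],\qquad|F_j(\tau)|\le C_J2^{-jJ}(1+\tau^2)^{-J}\quad\text{for all }J .$$
Let $v_j=F_j(\sqrt{tH})f$. For integers $0\le a\le K$, the function $(tH)^av_j$ is supported within distance $2^j\sqrt t$ of $E$. For large $J$, the heat kernel bound and doubling give
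$$\|(tH)^av_j\|_2\le C_J2^{-jJ}\|(1+tH)^{K-J}f\|_2\le C_J2^{-jJ}|\mathcal B_0|^{-1/2}\|f\|_1 .$$
Now use the locality of $Z^k$, part (a), the moment inequality for powers of $H$, Hölder's inequality and doubling. For large $J$ they give
$$\|Z^kv_j\|_1\le Ct^{-k/2}|2^{j+1}\mathcal B_0|^{1/p'}\big(\|v_j\|_p+\|(tH)^Kv_j\|_p\big)\le Ct^{-k/2}4^{-j}\|f\|_1 .$$
Summing over those $j$ with $2^j\sqrt t\ge r$ proves (16).

Finally, as an improper integral in $L^p$,
$$T(1-e^{-r^2H})f=\int_0^\infty g_r(t)\,Z^ke^{-tH}f\,dt,\qquad g_r(t)=\frac{t^{k/2-1}-(t-r^2)^{k/2-1}1_{t>r^2}}{\Gamma(k/2)} .$$
The integral $\int_0^\infty|g_r(t)|\,t^{-k/2}\min(1,t/r^2)\,dt$ is finite and independent of $r$. So (16) implies (15). ∎
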